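\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{A short proof of the Kostochka--Sudakov--Verstra\"ete theorem\\
on cycles in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Settling a conjecture of Erd\H{o}s, Kostochka, Sudakov and Verstra\"ete showed
that a triangle-free graph of chromatic number $k$ has a cycle of length at
least $(\frac14-o(1))k^2\log k$ and cycles of $(\frac1{64}-o(1))k^2\log k$
consecutive lengths. We give a short proof with the same constants, quoting
only Menger's theorem and Shearer's Ramsey bound. The long cycle comes from
applying one recursive inequality twice. The inequality holds in every
monotone class of graphs, and also yields their theorem on such classes.
\end{abstract}

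\section{Introduction}

Large chromatic number forces many cycle lengths. Gy\'arf\'as~\cite{G} showed
that a $k$-chromatic graph has at least $\lfloor\frac12(k-1)\rfloor$ odd cycle
lengths, and Gao, Huo, Liu and Ma~\cite{GHLM} showed that it has $k-2$
consecutive cycle lengths. Complete graphs attain both bounds.
Erd\H{o}s~\cite{E} conjectured that excluding triangles raises the number of
cycle lengths to $k^{2-o(1)}$. Sudakov and Verstra\"ete~\cite{SV} obtained
$\Omega(k^2\log k)$ consecutive lengths for triangle-free graphs in which no
independent set contains more than a $1/k$ fraction of the vertices.

\subsection{Main Result}

The conjecture was settled by Kostochka, Sudakov and Verstra\"ete~\cite{KSV}.
The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[\cite{KSV}]\label{main}
Let $\varepsilon>0$, and let $k$ be sufficiently large in terms of
$\varepsilon$. Then any triangle-free graph of chromatic number $k$ has a
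cycle of length at least $(\frac14-\varepsilon)k^2\log k$, and its cycle
lengths include at least $(\frac1{64}-\varepsilon)k^2\log k$ consecutive
integers.
\end{theorem}

The order of magnitude is best possible, since Kim~\cite{K} found
triangle-free $k$-chromatic graphs on $O(k^2\log k)$ vertices.

\subsection{Monotone Properties}

Let $\mathcal P$ be a class of graphs which is \emph{monotone}, that is, closed
under taking subgraphs, and which has unbounded chromatic number. Among the
graphs in $\mathcal P$ of chromatic number at least $k$, let $n(k)$ be the
least number of vertices and, for $k\ge3$, let $h(k)$ be the least
circumference. Both functions are non-decreasing. A $k$-critical graph has
minimum degree at least $k-1$, and hence a cycle of length at least $k$, so
\begin{equation}\label{trivial}
k\le h(k)\le n(k)\qquad(k\ge3).
\end{equation}
Our proof rests on the following inequality.

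\begin{theorem}\label{rec}
For all integers $t\ge3$ and $k>3t$,
\[
h(k)\ \ge\ \min\bigl\{\,n(k-3t),\ \tfrac12\,t\,h(t)\,\bigr\}.
\]
\end{theorem}

For triangle-free graphs, one application turns the linear bound
in~\eqref{trivial} into a quadratic one, and a second gives the long cycle in
Theorem~\ref{main}. Repeated application recovers the general theorem
of~\cite{KSV}, although Theorem~\ref{main} no longer depends on it.

\begin{theorem}[\cite{KSV}]\label{general}
Let $\varepsilon>0$, $\alpha\ge1$ and $m\ge3$. Let
$f:[3,\infty)\to(0,\infty)$ be non-decreasing, with $f(x)/x^\alpha$
non-increasing, and suppose that $n(k)\ge f(k)$ for all $k\ge m$. If $k$ is
large in terms of $\varepsilon,\alpha,m$ and $f$, then any $k$-chromatic graph
in $\mathcal P$ has circumference at least $(1-\varepsilon)f(k)$ and at least
$(1-\varepsilon)f(k/4)$ consecutive cycle lengths.\footnote{The threshold
in~\cite{KSV} is written $k_1(\varepsilon,\alpha,m)$, but the value chosen in
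the proof there also depends on $f$. All comparisons with~\cite{KSV} refer to
its 2014 arXiv version.}
\end{theorem}

\subsection{Relation to earlier proofs}

The proof in~\cite{KSV} is the only earlier proof of Theorem~\ref{main} that
we know. We keep three of its ideas: extending colorings in a critical graph,
dividing the chromatic number between a cycle and the rest of the graph, and
rerouting one cycle through another by Menger's theorem. In~\cite{KSV} these
are combined with a reduction to $3$-connected graphs and a three-case
induction on an auxiliary function. Here we first choose a set $X$ which no
small cut splits, and we measure a cycle by the number of its vertices in $X$.
Many disjoint paths are then always available, so the reduction, the auxiliary
function and the three cases are not needed.

The lemma that supplies $X$ is an easy relative of the theorem of Alon,
Kleitman, Thomassen, Saks and Seymour~\cite{AKTSS} on subgraphs of large
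connectivity and chromatic number; see~\cite{N} for later bounds. Its proof
follows the pattern of Penev, Thomass\'e and Trotignon~\cite{PTT}, who shrink
one side of a small separation. It is much shorter than theirs because our
paths may leave $X$, as they may for the inseparable sets studied by Carmesin,
Diestel, Hamann and Hundertmark~\cite{CDHH}. Connectivity and long cycles are
also combined, for other coloring problems, by Mohar, Reed and
Wood~\cite{MRW} and by Chen~\cite{C}.

To obtain consecutive lengths we close up paths through a breadth-first search
tree, as in Bondy and Simonovits~\cite{BS}, Verstra\"ete~\cite{V}
and~\cite{KSV}. The argument in~\cite{KSV} uses a second search to build an odd
cycle with a chord, then partitions that cycle, and then quotes a lemma on
paths in chorded cycles. We choose the partition first and find a cycle inside
one part. This removes the second search, the chord and the quoted lemma.

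\bigskip

{\bf Notation and terminology.} Graphs are finite and simple, and logarithms
are natural. We write $|C|$ for the length of a cycle $C$; the
\emph{circumference} of a graph is the greatest such length. For
$X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, and $N(X)$ is the set
of vertices outside $X$ with a neighbor in $X$. A graph is \emph{$k$-critical}
if its chromatic number $\chi$ is $k$ and all its proper subgraphs are
$(k-1)$-colorable. Every graph with $\chi\ge k$ has a $k$-critical subgraph.

\bigskip

{\bf Organization.} Section~\ref{lemmas} contains two lemmas.
Theorem~\ref{rec} is proved in Section~\ref{recproof}, and
Section~\ref{mainproof} completes the proof of Theorem~\ref{main}.
Section~\ref{generalproof} deduces Theorem~\ref{general}.

\section{Lemmas}\label{lemmas}

\subsection{Inseparable sets in $k$-critical graphs}

At a small cost in chromatic number, we can pass to a set of vertices that no
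small cut splits.

\begin{lemma}\label{core}
Let $t\ge1$ be an integer. Every $k$-critical graph $G$ has a set $X$ of
vertices such that
\begin{itemize}
\item[\rm(a)] $\chi(G[X])\ge k-2t$;
\item[\rm(b)] for every set $S$ of at most $t$ vertices of $G$, at most one
component of $G-S$ meets $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be a smallest non-empty set with $|N(X)|\le2t$. Such sets exist, since
$V(G)$ is one.

Color $G-X$ with $k-1$ colors. At least $k-1-2t$ of these colors do not appear
on $N(X)$. They cannot suffice to color $G[X]$, since $\chi(G)=k$. This
gives~(a).

Suppose that $|S|\le t$ and that two components of $G-S$ meet $X$. One of the
two, with vertex set $W$ say, contains at most $t$ vertices of $N(X)$. Then
$X\cap W$ is a non-empty proper subset of $X$, and
\[
N(X\cap W)\subseteq S\cup\bigl(N(X)\cap W\bigr).
\]
The set on the right has at most $2t$ vertices, contrary to the choice of $X$.
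This gives~(b).
\end{proof}

\subsection{From one long cycle to consecutive lengths}

The next statement appears in~\cite{KSV}; we give a more direct proof.

\begin{lemma}\label{consec}
Let $k\ge3$. Every $G\in\mathcal P$ with $\chi(G)\ge4k$ has at least $h(k)$
consecutive cycle lengths.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Let $T$ be a breadth-first search tree of
$G$. Each edge of $G$ lies within a level of $T$ or joins consecutive levels,
so we can color $G$ using one palette for the even levels and another for the
odd levels. Hence some level contains a connected subgraph $H$ of $G$ with
$\chi(H)\ge2k$.

Let $z$ be the deepest common ancestor of $V(H)$ in $T$, lying $r\ge1$ levels
above $H$. At least two of the subtrees rooted at children of $z$ meet $H$. Let
$A$ consist of the vertices of $H$ in one such subtree, and let
$B=V(H)\setminus A$. Both sets are non-empty, and any $a\in A$ and $b\in B$ are
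joined in $T$ by a path of length exactly $2r$ with no interior vertex in $H$.
As these properties are symmetric in $A$ and $B$, and
$\chi(H[A])+\chi(H[B])\ge2k$, we may assume that $\chi(H[B])\ge k$.

Thus $H[B]$ has a cycle $C$ with $|C|\ge h(k)$. Follow a shortest path in $H$
from $A$ to $C$, and continue around $C$ until all its vertices have been
visited. The result is a path $ab_1b_2\dots b_\ell$ in $H$ with $a\in A$, all
$b_i\in B$, and $\ell\ge|C|$. For each $i=1,\dots,\ell$, the path
$ab_1\dots b_i$ and the path from $b_i$ to $a$ in $T$ form a cycle of length
$2r+i$.
\end{proof}

\section{Proof of Theorem \ref{rec}}\label{recproof}

It suffices to find a cycle of the stated length in each $k$-critical graph
$G\in\mathcal P$. Take $X$ from Lemma~\ref{core}. Choose a cycle $C$ of $G$
containing as many vertices of $X$ as possible, say $w$ of them. If
$\chi(G[X\cap V(C)])\ge k-3t$, then $|C|\ge w\ge n(k-3t)$ and we are done.
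Otherwise $\chi(G[X\setminus V(C)])\ge t$ by Lemma~\ref{core}(a), so
$G[X\setminus V(C)]$ has a cycle $D$ with $|D|\ge h(t)$. By the choice of $C$
and~\eqref{trivial}, we have $w\ge|D|\ge t$.

A set $S$ of fewer than $t$ vertices therefore misses a vertex of $X\cap V(C)$
and a vertex of $D$. By Lemma~\ref{core}(b), these two vertices are joined by a
path in $G-S$. So Menger's theorem gives $t$ vertex-disjoint paths in $G$ from
$C$ to $D$, each meeting $C\cup D$ only in its ends.

The ends of these paths divide $C$ into $t$ arcs, one of which has at most
$w/t$ vertices of $X$ in its interior. Replace that arc by the two paths
starting at its ends, together with the longer arc of $D$ between those paths.
Since $V(D)\subseteq X$, the new cycle contains at least $w-w/t+|D|/2$ vertices
of $X$. This number is at most $w$ by the choice of $C$, and so
\[
|C|\ \ge\ w\ \ge\ \tfrac12\,t\,|D|\ \ge\ \tfrac12\,t\,h(t),
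\]
which proves the theorem. \qed

\section{Proof of Theorem \ref{main}}\label{mainproof}

In this section $\mathcal P$ is the class of triangle-free graphs.
Shearer~\cite{Sh} proved the Ramsey bound
$r(K_3,K_s)\le(1+o(1))s^2/\log s$. Equivalently, as $n\to\infty$, every
triangle-free graph on $n$ vertices has an independent set of size at least
\begin{equation}\label{shearer}
(1-o(1))\sqrt{\tfrac12\,n\log n}.
\end{equation}
The following consequence is standard and is also used in~\cite{KSV}. As
usual, it is proved by deleting independent sets.

\begin{lemma}\label{order}
As $k\to\infty$, we have $n(k)\ge(\frac14-o(1))k^2\log k$.
\end{lemma}

\begin{proof}
Put $a_k=\sqrt{n(k)}$, so that $a_k\to\infty$. Take a triangle-free graph on
$a_k^2$ vertices with $\chi\ge k$. Deleting a largest independent set leaves
$\chi\ge k-1$, so~\eqref{shearer} gives
$a_k^2-a_{k-1}^2\ge(1-o(1))\,a_k\sqrt{\log a_k}$. Dividing by
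$a_k+a_{k-1}\le2a_k$, we obtain
\[
a_k-a_{k-1}\ \ge\ (\tfrac12-o(1))\sqrt{\log a_k}.
\]
These differences tend to infinity, so $a_k\ge k$ for large $k$. Hence
$a_k-a_{k-1}\ge(\frac12-o(1))\sqrt{\log k}$, and summing gives
$a_k\ge(\frac12-o(1))\,k\sqrt{\log k}$.
\end{proof}

{\bf Proof of Theorem \ref{main}.} Let $k$ be large. First apply
Theorem~\ref{rec} with $t=\lfloor k/4\rfloor$. We have
$n(k-3t)\ge n(t)\ge t^2$ by Lemma~\ref{order}, and $h(t)\ge t$
by~\eqref{trivial}. Thus $h(k)\ge\frac12\lfloor k/4\rfloor^2$ for all large
$k$.

Now apply Theorem~\ref{rec} with $t=\lceil k^{3/4}\rceil$. The bound just
proved gives $t\,h(t)=\Omega(t^3)=\Omega(k^{9/4})$, so by Lemma~\ref{order},
\begin{equation}\label{final}
h(k)\ \ge\ \min\bigl\{\,n(k-3\lceil k^{3/4}\rceil),\ \Omega(k^{9/4})\,\bigr\}
\ \ge\ (\tfrac14-o(1))k^2\log k.
\end{equation}
Finally, by Lemma~\ref{consec} and~\eqref{final}, a triangle-free
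$k$-chromatic graph has at least
$h(\lfloor k/4\rfloor)\ge(\frac1{64}-o(1))k^2\log k$ consecutive cycle
lengths. \qed

\section{Proof of Theorem \ref{general}}\label{generalproof}

Choose $\delta\in(0,\frac15)$ so that $\lambda=(1-4\delta)^\alpha$ exceeds
$1-\varepsilon$. Put $K=\delta^{-1}\max\{m,4\delta^{-\alpha}\}$ and
$\rho(k)=h(k)/f(k)$. Let $k\ge K$ and $t=\lceil\delta k\rceil$. Then
$t\ge4\delta^{-\alpha}$ and $k-3t\ge(1-4\delta)k\ge m$. Since $f(x)/x^\alpha$
is non-increasing,
\[
n(k-3t)\ge f(k-3t)\ge\lambda f(k)
\qquad\text{and}\qquad
\tfrac12\,t\,f(t)\ge\tfrac12\,t\,\delta^\alpha f(k)\ge2f(k).
\]
So Theorem~\ref{rec} gives
$\rho(k)\ge\min\{\lambda,\,2\rho(\lceil\delta k\rceil)\}$.

Iterate this inequality until the argument first falls below $K$. The argument
is then still at least $3$, and $\rho$ is at least $1/f(K)$ there. If
$k\ge\delta^{-j}K$, at least $j$ iterations take place, so
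$\rho(k)\ge\min\{\lambda,2^j/f(K)\}$. Hence $h(k)\ge\lambda f(k)$ for large
$k$. For large $k$ we then also have
\[
h(\lfloor k/4\rfloor)\ \ge\ \lambda\,(1-4/k)^\alpha f(k/4)
\ \ge\ (1-\varepsilon)f(k/4),
\]
and Lemma~\ref{consec} supplies the consecutive lengths. \qed

\section{Concluding remarks}

$\bullet$ Triangle-freeness enters only through Lemma~\ref{order}. Davies and
Illingworth~\cite{DI} proved that triangle-free graphs on $n$ vertices have
chromatic number at most $(2+o(1))\sqrt{n/\log n}$, that is,
$n(k)\ge(\frac12-o(1))k^2\log k$. Using this bound, here or in~\cite{KSV},
raises the constants in Theorem~\ref{main} to $\frac12$ and $\frac1{32}$.

\medskip

\noindent$\bullet$ It is conjectured in~\cite{KSV} that $h(k)\sim n(k)$ for
triangle-free graphs. We do not prove this for all $k$, but~\eqref{final}
gives it along a set of integers of density one. Indeed, since
$n(k)=O(k^2\log k)$ by~\cite{K}, for large $k$ we have
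\[
n(k-3\lceil k^{3/4}\rceil)\ \le\ h(k)\ \le\ n(k).
\]
Let $M$ be a large integer and $j=3\lceil(2M)^{3/4}\rceil$. The numbers
$\log\bigl(n(k)/n(k-j)\bigr)$ for $M<k\le2M$ are non-negative, and their sum
telescopes to at most $j\log n(2M)=O(M^{3/4}\log M)$. So all but $o(M)$ of them
are at most $M^{-1/8}$, and for the corresponding $k$ we have
$h(k)\ge(1-M^{-1/8})\,n(k)$.

\end{document}
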